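\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\var}{\vartheta}
\newcommand{\te}{\theta}
\newcommand{\epsi}{\varepsilon}
\newcommand{\ove}[1]{\overline{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sf}{\operatorname{Sf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\title[Nodes and the bulk-edge correspondence]{The bulk-edge correspondence
for dislocated systems via the nodes of a Floquet solution}
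\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Drouot on dislocated periodic
Schr\"odinger operators: the spectral flow of the defect modes and the Chern
number of the bulk both equal, up to an explicit sign, a winding number
attached to a Dirac point.

The proof follows the zeros of one real Floquet solution. A combination of
Bloch modes below the gap is determined by its values at these zeros, and the
values in one period are arbitrary. This provides a frame of the Bloch bundle,
from which the Chern number can be read. A Pr\"ufer angle gives the spectral
flow, and a first order expansion of the $2 \times 2$ monodromy matrix gives
the winding number. We use no multiscale analysis, no resolvent asymptotics, no
complex energies and no genericity argument.
\end{abstract}

\maketitle

\section{Introduction}

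A crystal does not transmit waves whose energy lies in a spectral gap, but it
can trap them at a defect. When the defect is driven through a cycle, a net
number of trapped states may pass from one side of the gap to the other. The
bulk-edge correspondence predicts this number from the crystal alone, as a
Chern number. The idea goes back to Thouless \cite{Th} and Hatsugai \cite{Ha}.

Fefferman, Lee-Thorp and Weinstein \cite{FLW} constructed trapped states for a
weak, slowly varying dislocation of a one-dimensional crystal with a Dirac
point. Drouot \cite{Dr} placed their operator in a cycle of dislocations of
arbitrary strength, and computed both sides of the correspondence from the
Bloch modes at the Dirac point. We give an elementary proof of his result,
under the same hypotheses.

\subsection{Description of the model}
Let $V$ and $W$ be smooth real functions with
\[
V(x+1/2) = V(x), \qquad W(x+1/2) = -W(x),
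\]
and set $W_t(x) = W(x+t/(2\pi))$. Let $\chi_+$ be a smooth real function, equal
to $0$ near $-\infty$ and to $1$ near $+\infty$, and let $\chi_- = 1-\chi_+$.
Let $F$ be a selfadjoint operator on $L^2(\R)$ that is compact as a map
$H^2(\R) \to L^2(\R)$. The dislocated operator is
\[
\PP(t) = D_x^2 + V + \chi_- W + \chi_+ W_t + F, \qquad D_x = -i\p_x.
\]

Write $L^2_\xi$ for the space of $f \in L^2_{\mathrm{loc}}$ with
$f(x+1) = e^{i\xi}f(x)$. On $L^2_\pi$, translation by $1/2$ commutes with
$D_x^2+V$ and has square $-\Id$. It splits each eigenspace into a $+i$ part and
a $-i$ part, which complex conjugation exchanges. An eigenspace has dimension at
most two, so both parts are lines and every eigenvalue is exactly double.

Fix an odd integer $n \geq 1$. The $n$-th and $(n+1)$-th $L^2_\pi$-eigenvalues
of $D_x^2+V$ then share a value $E_\star$, the energy of a Dirac point. Choose
a normalized $\phi$ with
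\[
(D_x^2+V-E_\star)\phi = 0, \qquad \phi(x+1/2) = i\phi(x).
\]
The pair $(\phi,\ove\phi)$ is the Dirac eigenbasis
$(\phi_+^\star,\phi_-^\star)$ of \cite{Dr}. The hypotheses are the following.
\begin{enumerate}
\item[(H1)] There is a continuous real function $E(s,t)$ on $[0,1] \times \R$,
$2\pi$-periodic in $t$ and equal to $E_\star$ for small $s$, which for $s > 0$
is never an $L^2_\pi$-eigenvalue of $D_x^2+V+sW_t$.
\item[(H2)] The function
$\var(t) = \langle \ove\phi, W_t\phi\rangle = \int_0^1 W_t\, \phi^2\, dx$
has no zeros.
\end{enumerate}
Let $m$ be the winding number of $\var$ around $0$ as $t$ goes from $0$ to
$2\pi$.

\subsection{Bulk-edge correspondence}
The edge index $\Sf(\PP-E(1,\cdot))$ is the net number of eigenvalues of
$\PP(t)$ that go \textit{down} through $E(1,t)$ in one cycle; see
\S\ref{sec:sf}. Here as in \cite{Dr}, its definition presupposes that $E(1,t)$
avoids the essential spectrum of $\PP(t)$; see Remark \ref{rem:ess}.

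\begin{theorem}[\cite{Dr}]\label{thm:1}
Under \textup{(H1)} and \textup{(H2)},
\[
\Sf\big(\PP-E(1,\cdot)\big) = (-1)^{\frac{n-1}{2}} \cdot m.
\]
\end{theorem}

Let $\EE_{\xi,t} \subset L^2_\xi$ be the span of the first $n$ eigenfunctions
of $D_x^2+V+W_t$. These spaces form a bundle $\EE$ over $\R^2/(2\pi\Z)^2$. The
bulk index is its Chern number $c_1(\EE)$; see \S\ref{sec:chern}.

\begin{theorem}[\cite{Dr}]\label{thm:2}
Under \textup{(H1)} and \textup{(H2)},
\[
c_1(\EE) = (-1)^{\frac{n-1}{2}} \cdot m.
\]
\end{theorem}

\subsection{Proof of Theorems \ref{thm:1} and \ref{thm:2}}
Consider the real solution of $(D_x^2+V+W_t-E(1,t))u = 0$ that decays at
$+\infty$, and list its zeros, or \textit{nodes}, as
$\dots < x_0(t) < x_1(t) < \dots$. After one cycle the nodal set is back in
place, so
\[
x_j(t+2\pi) = x_{j+k}(t)
\]
for some integer $k$, which we call the \textit{drift}. We compare everything
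with $k$.
\begin{itemize}
\item In \S\ref{sec:dirac} we show that $k = (-1)^{\frac{n-1}{2}} m$. For a weak
dislocation, the first correction to the monodromy matrix is a multiple of a
reflection, whose axis makes $-m$ half-turns per cycle.
\item In \S\ref{sec:edge} we show that the edge index is $k$, by counting
eigenvalues with a Pr\"ufer angle.
\item In \S\ref{sec:bulk} we show that the bulk index is $k$. Evaluation at $n$
consecutive nodes identifies $\EE_{\xi,t}$ with $\C^n$ (Lemma \ref{lem:interp}).
Advancing by one node multiplies the determinant of this identification by
$\pm e^{i\xi}$, and a cycle advances by $k$ nodes.
\end{itemize}

\subsection{Comparison with earlier work}
In \cite{Dr}, Theorem \ref{thm:1} rests on the asymptotics of all defect
eigenvalues in the adiabatic limit, obtained in \cite{DFW}. Theorem \ref{thm:2}
rests on uniform estimates of the resolvent and of the Berry curvature as the
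gap closes. We keep from \cite{Dr} the deformation $s \to 0$, but apply it only
to a $2 \times 2$ matrix.

The description of the Chern number by moving nodes is due to Thouless
\cite{Th}; see also Graf--Ortelli \cite{GO}. It is obtained there by analytic
continuation in the energy. Br\"aunlich--Graf--Ortelli \cite{BGO} treat
non-periodic and multichannel systems. They use a bundle over a complex energy
contour, perturb to a generic potential, and add up local indices. Here Lemma
\ref{lem:interp} replaces these steps, and deals directly with the Bloch bundle.

The closest work is that of Gontier \cite{Go1}. He proved the correspondence by
ODE methods for a pure dislocation, the model of \cite{Ko,HK}, and interpreted
the index as a Maslov index and as a flow of zeros. In that model the bulk
operators are translates of one another and the index is fixed by $n$; neither
property holds in general here. His later paper \cite{Go2} computes the
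spectral flow of general junctions. Our \S\ref{sec:edge} is a version of this
approach in which integer parts take the place of transversal crossings. The
monotonicity in the energy on which it relies is classical; see \cite{Ba,Fe}
for recent uses.

The proof of Lemma \ref{lem:interp} combines Jacobi's factorization with the
trial functions of Courant's nodal theorem \cite{CH}, and the resulting
dimension count is a form of Sturm's theorem. Related arguments appear in the
study of nodal deficiency \cite{BCM} and in sampling theory \cite{Pe}. What we
believe to be new is the use of this lemma to build a frame of the Bloch
bundle, together with the direct computation of the drift in \S\ref{sec:dirac}.

\subsection*{Notations}
\begin{itemize}
\item The inner product on $L^2_\xi$ is
$\langle f,g\rangle = \int_0^1 \ove f g\, dx$, and
$H^1_\xi = L^2_\xi \cap H^1_{\mathrm{loc}}$.
\item Potentials are real and smooth in $x$. Primes denote $x$-derivatives.
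\item A \textit{line} of solutions is a one-dimensional real space of real
solutions. Continuity of lines refers to their Cauchy data $(u(0),u'(0))$.
\item $\R_+ = [0,\infty)$, $\R_- = (-\infty,0]$, and $\lceil a \rceil$ is the
least integer $\geq a$.
\end{itemize}

\section{Floquet solutions and their nodes}

\subsection{Monodromy}
Let $q$ be a one-periodic potential. The monodromy matrix $M$ of $u'' = qu$
maps $(u,u')(0)$ to $(u,u')(1)$. It is real with determinant $1$. Hence $0$ is
an $L^2_\xi$-eigenvalue of $D_x^2+q$ if and only if $\Tr M = 2\cos\xi$.

We call $q$ \textit{gapped} if $|\Tr M| > 2$. Then $M$ has real eigenvalues
$\rho, \rho^{-1}$ with $|\rho| < 1$. The real solutions with
$u(x+1) = \rho u(x)$ form the \textit{decaying line}; all others grow
exponentially at $+\infty$. The eigenvalue $\rho^{-1}$ plays the same role at
$-\infty$. As the eigenvalues are simple, both eigenlines depend smoothly
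on $M$.

\subsection{The drift}\label{sec:drift}
Let $q_t$ be a potential, not necessarily periodic in $x$, and let $L_t$ be a
line of solutions of $u'' = q_t u$. Assume that both are continuous and
$2\pi$-periodic in $t$. The Pr\"ufer angle of $0 \neq u \in L_t$ is defined by
\[
u = r\sin\te, \qquad u' = r\cos\te, \qquad r \neq 0.
\]
Modulo $\pi$ it depends only on $(x,t)$, so it has a continuous determination
$\te : \R^2 \to \R$. The \textit{drift} of $L_t$ is the integer $k$ such that
\begin{equation}\label{eq:k}
\te(x,t+2\pi) = \te(x,t) - k\pi.
\end{equation}
By continuity, $k$ does not depend on $(x,t)$, and does not change under
continuous deformations of the loop $(q_t,L_t)$.

Suppose in addition that $q_t$ and $L_t$ are invariant under $x \mapsto x+1$.
Then $\te(x+1,t) = \te(x,t)+N\pi$, where the integer $N$ is likewise constant
and invariant under deformations. The derivative
$\te' = \cos^2\te - q_t\sin^2\te$ equals $1$ when $\te \in \pi\Z$. Thus
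$\te(\cdot,t)$ meets each multiple of $\pi$ at most once, going up, and $N$ is
the number of nodes per period. If $N \geq 1$, the equations
$\te(x_j(t),t) = j\pi$, $j \in \Z$, list the nodes in increasing order and
continuously in $t$. They give
\begin{equation}\label{eq:nodes}
x_j(t)+1 = x_{j+N}(t), \qquad x_j(t+2\pi) = x_{j+k}(t).
\end{equation}
These relations determine $N$ and $k$, and are unaffected by a shift of the
labels.

\subsection{Interpolation at the nodes}

\begin{lem}\label{lem:interp}
Let $q$ be gapped. Suppose that its decaying line has $N \geq 1$ nodes per
period, and let $x_1 < \dots < x_N$ be consecutive nodes. For $\xi \in \R$, let
$S \subset L^2_\xi$ be the span of the eigenfunctions of $D_x^2+q$ with negative
eigenvalues. Then
\[
f \in S \ \mapsto \ \big(f(x_1),\dots,f(x_N)\big) \in \C^N
\]
is an isomorphism.
\end{lem}

\begin{proof}
Let $u$ span the decaying line, and put $x_{N+1} = x_1+1$. The quadratic form
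of $D_x^2+q$ is
\[
Q(f) = \int_{x_1}^{x_{N+1}} \big( |f'|^2 + q|f|^2 \big)\, dx,
\qquad f \in H^1_\xi.
\]
It is negative definite on $S$.

1. If $f \in S$ vanishes at $x_1,\dots,x_N$, then by quasi-periodicity it
vanishes at every node. The nodes are simple zeros of $u$, so $g = f/u$ is
smooth. From $u'' = qu$ we get
\[
|f'|^2 + q|f|^2 = u^2|g'|^2 + \big(uu'|g|^2\big)'.
\]
The last term integrates to zero between two nodes. Hence $Q(f) \geq 0$, which
forces $f = 0$. The map is injective.

2. For $1 \leq j \leq N$, let $u_j \in H^1_\xi$ equal $u$ on $[x_j,x_{j+1}]$ and
$0$ on the rest of $[x_1,x_{N+1}]$. Integration by parts gives $Q(u_j) = 0$. The
$u_j$ live on disjoint intervals, so $Q$ vanishes on their span, which has
dimension $N$. By the min-max principle, $D_x^2+q$ has at least $N$
non-positive eigenvalues on $L^2_\xi$. None is zero, because $q$ is gapped. Thus
$\dim S \geq N$, and the map is onto.
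\end{proof}

\section{The Dirac point and the value of the drift}\label{sec:dirac}

\begin{lem}\label{lem:dirac}
Under \textup{(H1)} and \textup{(H2)}, the potential $V+W_t-E(1,t)$ is gapped
for every $t$. Its decaying line has $n$ nodes per period, and drift
\[
k = (-1)^{\frac{n-1}{2}} \cdot m.
\]
\end{lem}

\begin{proof}
1. The solutions $\phi$ and $\ove\phi$ are independent, so their Wronskian is a
non-zero constant:
\[
\ove\phi\,\phi' - \ove\phi{}'\phi = i\nu, \qquad \nu \in \R \setminus \{0\}.
\]
Set $\sigma = \sgn\nu$. The function $\phi$ has no zeros, and
$\phi = |\phi|e^{i\alpha}$ with $\alpha' = \nu/(2|\phi|^2)$. Hence
$\sigma\alpha$ is increasing. Since $\phi(x+1/2) = i\phi(x)$, there is an
integer $\ell$ with
\begin{equation}\label{eq:ell}
\alpha(x+1/2) = \alpha(x) + \ell\pi/2, \qquad \ell \equiv 1 \bmod 4,
\qquad \sgn\ell = \sigma.
\end{equation}

2. Let $M_{s,t}$ be the monodromy matrix of $q_{s,t} = V+sW_t-E(s,t)$. We
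expand it for small $s$, where $E(s,t) = E_\star$. Write a real solution of
$u'' = q_{s,t}u$ as
\[
(u,u') = z \cdot (\phi,\phi') + \ove z \cdot (\ove\phi,\ove\phi{}'),
\qquad \text{that is,} \qquad i\nu z = \ove\phi u' - \ove\phi{}' u.
\]
Differentiating the second identity gives
\[
i\nu z' = sW_t \ove\phi\, u = sW_t\big(|\phi|^2 z + \ove\phi{}^2\, \ove z\big).
\]
In particular $z(x) = z(0)+O(s)|z(0)|$ on $[0,1]$. Moreover
$\int_0^1 W_t|\phi|^2 dx = 0$, because translation by $1/2$ reverses the sign of
the integrand. Therefore, uniformly in $t$,
\[
z(1) = z(0) + sA_t z(0) + O(s^2)|z(0)|, \qquad
A_t z = \frac{\ove{\var(t)}}{i\nu}\,\ove z.
\]
Use $z(0) \in \C \simeq \R^2$ as a coordinate on Cauchy data. As $\phi$ is
antiperiodic, $M_{s,t}$ is the map $z(0) \mapsto -z(1)$:
\begin{equation}\label{eq:M}
M_{s,t} = -\Id - s\big(A_t+O(s)\big).
\end{equation}

By (H2), $A_t$ is a reflection of $\R^2$ multiplied by $|\var(t)/\nu| > 0$. For
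a continuous choice of $\arg\var$, its negative eigenline is $\R e^{i\beta(t)}$,
where
\[
\beta(t) = \frac{\sigma\pi}{4} - \frac{\arg\var(t)}{2}, \qquad
\beta(t+2\pi) = \beta(t) - m\pi.
\]
For small $s > 0$, the matrix $A_t+O(s)$ in \eqref{eq:M} still has one positive
and one negative eigenvalue. So $M_{s,t}$ has two distinct negative eigenvalues,
and $\Tr M_{s,t} < -2$. Its contracting eigenline is the negative eigenline of
$A_t+O(s)$, which tends to $\R e^{i\beta(t)}$ as $s \to 0$, uniformly in $t$.

3. Hypothesis (H1) says that $\Tr M_{s,t} \neq -2$ on $(0,1] \times \R$. By
Step 2 and connectedness, $\Tr M_{s,t} < -2$ there, so $q_{s,t}$ is gapped. By
Step 2 again, its decaying line extends continuously to $s = 0$, as the line
spanned by
\[
\operatorname{Re}\big(e^{i\beta(t)}\phi\big)
= |\phi|\cos\big(\alpha+\beta(t)\big).
\]
The integers $N$ and $k$ of \S\ref{sec:drift} do not depend on $s \in [0,1]$, so
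we compute them at $s = 0$. There the nodes are given in increasing order by
\[
\sigma\alpha\big(x_j(t)\big) = \frac{\pi}{2} + j\pi - \sigma\beta(t).
\]
Adding $1$ to $x_j(t)$ adds $|\ell|\pi$ to the left side. Adding $2\pi$ to $t$
adds $\sigma m\pi$ to the right side. Comparing with \eqref{eq:nodes}, we get
\[
N = |\ell|, \qquad k = \sigma m.
\]

4. For small $s > 0$, Lemma \ref{lem:interp} shows that $N$ is the number of
$L^2_\pi$-eigenvalues of $D_x^2+V+sW_t$ below $E_\star$. At $s = 0$, only the
$n$-th and $(n+1)$-th eigenvalues equal $E_\star$, and each eigenvalue moves by
at most $s\sup|W|$. Hence $|N-n| \leq 1$. Both $N$ and $n$ are odd, so $N = n$.
Now \eqref{eq:ell} reads $\sigma n \equiv 1 \bmod 4$, that is,
$\sigma = (-1)^{\frac{n-1}{2}}$.
\end{proof}

\section{The edge index and proof of Theorem \ref{thm:1}}\label{sec:edge}

\subsection{Spectral flow}\label{sec:sf}
Let $T(t)$ be a $2\pi$-periodic, norm resolvent continuous family of selfadjoint
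operators, with $0$ outside their essential spectra. One can find
$0 = t_0 < \dots < t_J = 2\pi$ and $a_1,\dots,a_J > 0$, below any prescribed
bound, such that for $t \in [t_{j-1},t_j]$ the numbers $\pm a_j$ are not in the
spectrum of $T(t)$ and $\mathbf 1_{[-a_j,a_j]}(T(t))$ has finite rank. The
downward spectral flow is\footnote{This is the orientation in which Theorem
\ref{thm:1} is stated in \cite{Dr}. The defining sum displayed in the 2018
preprint of that paper has the opposite sign.}
\begin{equation}\label{eq:sf}
\Sf(T) = \sum_{j=1}^J \Big( \rank \mathbf 1_{[0,a_j]}\big(T(t_{j-1})\big)
- \rank \mathbf 1_{[0,a_j]}\big(T(t_j)\big) \Big).
\end{equation}
We use two standard facts.
\begin{itemize}
\item[(a)] The sum \eqref{eq:sf} is independent of the choices made, and is
constant along norm resolvent continuous homotopies of such families
\cite{BLP}.
\item[(b)] For any $F$ as above, $\PP(t)$ is selfadjoint on $H^2(\R)$, and
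$\lambda$ lies outside its essential spectrum if and only if $V+W-\lambda$ and
$V+W_t-\lambda$ are both gapped. This is Weyl's theorem combined with Floquet
theory \cite[\S XIII.4 and \S XIII.16]{RS}.
\end{itemize}

\subsection{Counting eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We show that the edge index is the drift $k$ of Lemma \ref{lem:dirac}.

1. The operators $\PP(t)-\tau F-E(1,t)$, $\tau \in [0,1]$, depend continuously
on $(\tau,t)$ as maps $H^2 \to L^2$, hence in the norm resolvent sense. By (a)
and (b) we may assume that $F = 0$. Then $T(t) = \PP(t)-E(1,t)$ has the form
$D_x^2+p_t$, and for some $R > 0$,
\[
p_t = V+W-E(1,t) \ \text{ for } x \leq -R, \qquad
p_t = V+W_t-E(1,t) \ \text{ for } x \geq R.
\]
By (b), these two periodic potentials are gapped for every $t$. By compactness,
there is $\epsi > 0$ such that they stay gapped after subtracting any
$\lambda \in [-\epsi,\epsi]$.

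Consequently the real solutions of $u'' = (p_t-\lambda)u$ that lie in
$L^2(\R_\pm)$ form a line $L^\pm_{t,\lambda}$, continuous in $(t,\lambda)$ and
periodic in $t$. Let $\te_\pm(t,\lambda)$ be a continuous determination of its
Pr\"ufer angle at $x = 0$, and set
\[
\Delta(t,\lambda) = \frac{\te_-(t,\lambda)-\te_+(t,\lambda)}{\pi}.
\]
The number $\lambda$ is an eigenvalue of $T(t)$ exactly when the two lines
coincide, that is, when $\Delta(t,\lambda) \in \Z$. It is then simple.

2. A drift can be computed at any point $x$. Taking $x = R$ shows that
$L^+_{t,0}$ has drift $k$. At $x = -R$, the angle of $L^-_{t,0}$ is a continuous
function of the number $E(1,t)$, which ranges over an interval. This angle is
therefore periodic in $t$, and $L^-_{t,0}$ has drift $0$. By \eqref{eq:k},
\begin{equation}\label{eq:Delta}
\Delta(2\pi,0) = \Delta(0,0)+k.
\end{equation}

3. We check that $\Delta$ increases strictly with $\lambda$. Fix $t$, and let
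$u^\pm_\lambda \in L^\pm_{t,\lambda}$ have Cauchy data
$(\sin\te_\pm,\cos\te_\pm)$ at $0$. This function is continuous in $\lambda$.
Together with its derivative, it decays exponentially on $\R_\pm$, uniformly in
$\lambda$. Integrating
$(u_\lambda' u_\mu - u_\lambda u_\mu')' = (\mu-\lambda)u_\lambda u_\mu$ over
$\R_\pm$ gives
\[
\sin\big(\te_\pm(t,\mu)-\te_\pm(t,\lambda)\big)
= \mp(\mu-\lambda)\int_{\R_\pm} u^\pm_\lambda u^\pm_\mu\, dx.
\]
Divide by $\mu-\lambda$ and let $\mu \to \lambda$. By dominated convergence,
\[
\pi\,\p_\lambda\Delta
= \int_{\R_-} (u_\lambda^-)^2\, dx + \int_{\R_+} (u_\lambda^+)^2\, dx > 0.
\]

4. Take $a_j \leq \epsi$ in \eqref{eq:sf}. For $t \in [t_{j-1},t_j]$, the number
$\Delta(t,a_j)$ is not an integer. By Steps 1 and 3, the eigenvalues of $T(t)$
in $[0,a_j]$ correspond to the integers in $[\Delta(t,0),\Delta(t,a_j))$, so
\[
\rank \mathbf 1_{[0,a_j]}\big(T(t)\big)
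= \lceil\Delta(t,a_j)\rceil - \lceil\Delta(t,0)\rceil.
\]
The first term on the right is constant on $[t_{j-1},t_j]$. Thus \eqref{eq:sf}
telescopes, and by \eqref{eq:Delta},
\[
\Sf(T) = \lceil\Delta(2\pi,0)\rceil - \lceil\Delta(0,0)\rceil = k.
\]
Lemma \ref{lem:dirac} gives the value of $k$.
\end{proof}

\begin{rmk}\label{rem:ess}
By (b) and Lemma \ref{lem:dirac}, the edge index is defined precisely when
$V+W-E(1,t)$ is gapped for all $t$. This is automatic if $E(1,\cdot)$ is
constant. In general one can add $(E(1,t)-E(1,0))\chi_-$ to $\PP(t)$, which
makes $p_t$ independent of $t$ on the far left. The spectral flow of the
modified family is always defined, and the same proof shows that it equals $k$.
\end{rmk}

\section{The bulk index and proof of Theorem \ref{thm:2}}\label{sec:bulk}

\subsection{Chern number}\label{sec:chern}
By Lemmas \ref{lem:dirac} and \ref{lem:interp}, $D_x^2+V+W_t$ has exactly $n$
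eigenvalues below $E(1,t)$ on each $L^2_\xi$, and $E(1,t)$ is not an eigenvalue.
Hence the orthogonal projector $\Pi(\xi,t)$ onto $\EE_{\xi,t}$ is smooth, in the
sense that $e^{-i\xi x}\Pi e^{i\xi x}$ is a smooth family of operators on
$L^2_0$. By elliptic regularity, smooth sections of $\EE$ are smooth functions
of $(x,\xi,t)$.

The Berry connection is $\nabla = \Pi(d\xi\,\nabla_\xi + dt\,\p_t)$, where
$\nabla_\xi = e^{i\xi x}\p_\xi e^{-i\xi x} = \p_\xi - ix$. It commutes with
translations by $2\pi$ in $\xi$ and in $t$. With the conventions of \cite{Dr},
the trace of its curvature and the Chern number are
\[
B = \Tr\big(\Pi[\nabla_\xi\Pi,\p_t\Pi]\big), \qquad
c_1(\EE) = \frac{1}{2\pi i}\int_{[0,2\pi]^2} B\, d\xi\, dt.
\]
The trace of the curvature is the curvature of the induced connection on the
line bundle $\Lambda^n\EE$. So if $\omega$ is a nowhere vanishing section of
$\Lambda^n\EE$ over $\R^2$, then
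\begin{equation}\label{eq:B}
B = \p_\xi b - \p_t a, \qquad \text{where } \
\nabla\omega = (a\,d\xi+b\,dt)\,\omega.
\end{equation}

\subsection{The nodal frame}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We show that the bulk index is the drift $k$ of Lemma \ref{lem:dirac}.

1. Replace $E(1,\cdot)$ by a smooth periodic function, so close to it that
$V+W_t-E(1,t)$ stays gapped along the linear interpolation. This changes neither
$N = n$ nor $k$. The nodes $x_j(t)$ are now smooth, by the implicit function
theorem. In Lemma \ref{lem:interp} we have $S = \EE_{\xi,t}$, since
$\dim S = n$.

That lemma provides, for each $j \in \Z$, a unique
$\Psi_j(\xi,t) \in \EE_{\xi,t}$ that equals $1$ at $x_j(t)$ and vanishes at the
nodes whose label is not congruent to $j$ modulo $n$. It is smooth in $(\xi,t)$,
by Cramer's rule in a local frame. The functions $\Psi_1,\dots,\Psi_n$ form a
basis of $\EE_{\xi,t}$. Uniqueness and \eqref{eq:nodes} give
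\[
\Psi_j(\xi+2\pi,t) = \Psi_j(\xi,t), \qquad
\Psi_{j+n} = e^{-i\xi}\Psi_j, \qquad
\Psi_j(\xi,t+2\pi) = \Psi_{j+k}(\xi,t).
\]

2. Let $\omega = \Psi_1 \wedge \dots \wedge \Psi_n$. By the second relation,
raising all labels by one multiplies such a product by $(-1)^{n-1}e^{-i\xi}$,
which is $e^{-i\xi}$ since $n$ is odd. Hence
\[
\omega(\xi+2\pi,t) = \omega(\xi,t), \qquad
\omega(\xi,t+2\pi) = e^{-ik\xi}\,\omega(\xi,t).
\]
In \eqref{eq:B}, it follows that $b$ is $2\pi$-periodic in $\xi$ and that
$a(\xi,t+2\pi) = a(\xi,t)-ik$. Therefore
\[
c_1(\EE) = -\frac{1}{2\pi i}\int_0^{2\pi}\big(a(\xi,2\pi)-a(\xi,0)\big)\,d\xi
= k.
\]
Lemma \ref{lem:dirac} gives the value of $k$.
\end{proof}

\end{document}
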